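\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm d}
\allowdisplaybreaks

\begin{document}

\title[Optimal growth for the fractional $p(\cdot)$-Laplacian]{The optimal growth for boundedness of solutions to problems involving the fractional $p(\cdot)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B45, 35B33, 35R11, 46E35}
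\keywords{Fractional $p(\cdot)$-Laplacian; a-priori bounds; critical growth; unbounded solutions}

\begin{abstract}
We show that the threshold growth for the boundedness of solutions to Dirichlet problems with the fractional $p(\cdot)$-Laplacian is $\max\{p_s^*(x),\sup_y p(x,y)\}$, which may exceed the Sobolev exponent $p_s^*(x)$. Below this threshold we prove a-priori bounds for arbitrary continuous exponents, and above it we construct unbounded solutions. At the threshold we find, for H\"older continuous exponents, the sharp constant in the growth condition. We also give a necessary and sufficient condition for boundedness that holds for all measurable exponents.
\end{abstract}

\maketitle

\section{Introduction}

Nonlocal equations with a variable exponent have received much attention since Kaufmann, Rossi and Vidal \cite{KRV} introduced the corresponding Sobolev spaces. Many arguments for such equations require weak solutions to be bounded. In this paper we determine how fast $f$ may grow if all weak solutions of
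\begin{equation}\label{P}
\begin{cases}
(-\Delta)^s_{p(\cdot)}u=f(x,u)&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega
\end{cases}
\end{equation}
are to be bounded. Here $\Omega\subset\R^N$ ($N\ge2$) is a bounded open set, $s\in(0,1)$, $p$ is a symmetric exponent on $\R^N\times\R^N$,
\[
(-\Delta)^s_{p(\cdot)}u(x)=2\,\mathrm{p.v.}\int_{\R^N}\frac{|u(x)-u(y)|^{p(x,y)-2}(u(x)-u(y))}{|x-y|^{N+sp(x,y)}}\dd y,
\]
and $f$ is a Carath\'eodory function such that, for some $K>0$,
\begin{equation}\label{F}
|f(x,t)|\le K\big(1+|t|^{q(x)-1}\big)\quad\text{for a.e. }x\in\Omega\text{ and all }t\in\R.\tag{F$_K$}
\end{equation}
We write $p(x):=p(x,x)$ and $p_s^*(x):=\frac{Np(x)}{N-sp(x)}$, with $p_s^*(x):=\infty$ if $sp(x)\ge N$.

The basic result is due to Ho and Kim \cite[Theorem 4.2]{HK}. They assume that $\Omega$ is Lipschitz, that $p$ and $q$ are continuous with $\sup p<N/s$ and $q<p_s^*$ on $\ol\Omega$, and that
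\begin{equation}\label{LH}
\inf_{\e>0}\ \sup_{0<|x-y|<1/2}\Big|p(x,y)-\inf_{B_\e(x,y)}p\Big|\log\frac1{|x-y|}<\infty .
\end{equation}
They prove that weak solutions are bounded and satisfy an estimate of the form
\begin{equation}\label{est}
\|u\|_{L^\infty(\Omega)}\le C\max\big\{\|u\|_{L^{q(\cdot)}(\Omega)}^{\tau_1},\|u\|_{L^{q(\cdot)}(\Omega)}^{\tau_2}\big\},
\end{equation}
with $\max\{p(\cdot),q(\cdot)\}$ in place of $q(\cdot)$, where $C,\tau_1,\tau_2>0$ do not depend on $u$. Condition \eqref{LH} is restrictive: it forces $p(x,x)$ to be constant (Remark \ref{rem}).

For $f=0$, Chaker and Kim \cite{CK} and Ok \cite{Ok} later proved local boundedness for continuous $p$, under a condition on the tail of the solution. Critical embeddings were obtained in \cite{HK2,Sa} under conditions related to \eqref{LH}, and a critical problem with a small parameter was treated by Moser iteration in \cite{THL}. For the local $p(\cdot)$-Laplacian, subcritical growth is studied in \cite{WZ} and critical growth in \cite{HKWZ}. In all these works the limiting growth is given by the Sobolev exponent.

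Our first aim is to show that the threshold for \eqref{P} is instead
\[
p^\#(x):=\max\{p_s^*(x),\widehat p(x)\},\qquad\text{where}\quad\widehat p(x):=\sup_{y\in\R^N}p(x,y).
\]
Theorem \ref{main} gives \eqref{est} whenever $p,q$ are continuous and $q<p^\#$ on $\ol\Omega$. Neither \eqref{LH}, nor $\sup p<N/s$, nor any regularity of $\Omega$ is needed. The same theorem gives unbounded solutions if $q>p^\#$ at a point where $\widehat p$ is continuous. The exponent $\widehat p$ has no counterpart for local equations. It appears because the interaction of $x$ with distant points acts as an absorption term. That large off-diagonal values of $p$ force additional integrability was observed by M.~Kim \cite{Kim}, in a counterexample concerning the Bourgain--Brezis--Mironescu formula.

Our second aim is the borderline case, in which $q$ touches $p^\#$. For log-H\"older continuous exponents we define an explicit number $K^*\in[0,\infty]$ and prove that all solutions are bounded if $K<K^*$ (Theorem \ref{border}). This covers the critical range $q\le p_s^*$, where $K^*=\infty$. For H\"older continuous exponents, unbounded solutions occur for every $K>K^*$. The same theorem shows that \eqref{est} holds for every $f$ exactly when $q<p^\#$. Finally, for arbitrary measurable exponents, Theorem \ref{general} shows that boundedness for every $K$ is equivalent to a modular Sobolev inequality.

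The upper bounds in Theorems \ref{main} and \ref{border} need neither iteration nor a partition of unity. We test the equation once with $(u-k)_+$ and keep only the pairs $(x,y)$ with $u(y)\le\e u(x)$. What remains is the integral of the kernel over the complement of a level set, a quantity used by Savin and Valdinoci \cite{SV} to prove the fractional Sobolev inequality. For linear operators, an argument without iteration was recently given by Arora and Jarohs \cite{AJ}, who also found a threshold constant for the logarithmic Laplacian. The sufficiency part of Theorem \ref{general} follows the scheme of Brezis--Kato \cite{BK} and Stampacchia \cite{St}. For the necessity of Sobolev inequalities in linear degenerate problems, see \cite{HLWK}. Our unbounded solutions are global minimizers for suitably constructed nonlinearities.

Section 2 fixes the notation. Section 3 introduces the energy space and contains the estimates for level sets. The main theorem is proved in Section 4, and the borderline case is treated in Section 5. Section 6 gives an application to the multiplicity of solutions.

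\section{Preliminaries on Lebesgue and fractional Sobolev spaces}

We denote the infimum and supremum of a function $h$ by $h^-$ and $h^+$, and we put $v_+:=\max\{v,0\}$. Throughout, $p:\R^N\times\R^N\to\R$ is measurable and symmetric, $q:\Omega\to\R$ is measurable, and
\[
1<p^-\le p^+<\infty,\qquad 1<q^-\le q^+<\infty .
\]
We say that the exponents are \emph{continuous} if $p\in C(\R^N\times\R^N)$ and $q\in C(\ol\Omega)$. The letters $c,C$ denote positive constants that may change from line to line.

The space $L^{q(\cdot)}(\Omega)$ consists of the measurable $v$ with $\rho(v):=\int_\Omega|v|^{q(x)}\dd x<\infty$. Its norm $\|v\|_{q(\cdot)}:=\inf\{\lambda>0:\rho(v/\lambda)\le1\}$ satisfies (see \cite{DHHR})
\begin{equation}\label{mod}
\min\big\{\|v\|_{q(\cdot)}^{q^-},\|v\|_{q(\cdot)}^{q^+}\big\}\le\rho(v)\le\max\big\{\|v\|_{q(\cdot)}^{q^-},\|v\|_{q(\cdot)}^{q^+}\big\}.
\end{equation}
We need one fact about fractional Sobolev spaces with a constant exponent.

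\begin{proposition}[{\cite[Theorems 6.7 and 7.1]{DPV}}]\label{DPV}
Let $B$ be a ball and $0<\sigma<1$. Then $W^{\sigma,1}(B)$ embeds continuously into $L^{N/(N-\sigma)}(B)$ and compactly into $L^1(B)$.
\end{proposition}

\section{The energy space and estimates for level sets}

Put $D_sv(x,y):=\frac{v(x)-v(y)}{|x-y|^s}$ and $\dd\mu:=\frac{\dd x\dd y}{|x-y|^N}$. With integrals over $\R^N\times\R^N$, let
\[
\E(v):=\iint|D_sv|^{p(x,y)}\dd\mu,\qquad\Phi(v):=\iint\frac{|D_sv|^{p(x,y)}}{p(x,y)}\dd\mu .
\]
Let $X$ be the space of measurable $v$ with $v=0$ in $\R^N\setminus\Omega$ and $\E(v)<\infty$, normed by $[v]:=\inf\{\lambda>0:\E(v/\lambda)\le1\}$. The analogue of \eqref{mod} holds for $\E$, $[\cdot]$ and $p^\pm$. We set $X_q:=X\cap L^{q(\cdot)}(\Omega)$.

Composition with a $1$-Lipschitz function vanishing at $0$ does not increase $\E$, $\Phi$ or $\rho$. Moreover $|D_s\max\{u,v\}|\le\max\{|D_su|,|D_sv|\}$, so that
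\begin{equation}\label{max}
\Phi(\max\{u,v\})\le\Phi(u)+\Phi(v).
\end{equation}
If $0\le v\le t$ and $v$ has Lipschitz constant $t/\ell$, then
\begin{equation}\label{bump}
|D_sv(x,y)|\le\frac t{\ell^s}\,\kappa\Big(\frac{|x-y|}\ell\Big),\qquad\kappa(\xi):=\min\{\xi^{1-s},\xi^{-s}\}\le1 .
\end{equation}
The integral $\int_{\R^N}\kappa(|h|/\ell)|h|^{-N}\dd h$ is finite and independent of $\ell$. If $v$ vanishes outside a ball $B$, then $\E(v)$ and $\Phi(v)$ are at most twice the corresponding integrals over $B\times\R^N$.

\begin{lemma}\label{basic}
Let $n:=2N/s$ and $n':=n/(n-1)$. For all $v\in X$,
\begin{equation}\label{sob}
\|v\|_{L^{n'}(\Omega)}\le C\big(\E(v)+|\{v\ne0\}|\big),\qquad|\{|v|>1\}|\le C\,\E(v)^{n'}.
\end{equation}
Moreover, every subset of $X$ on which $\E$ is bounded is precompact in $L^1(\Omega)$.
\end{lemma}

\begin{proof}
Fix an open ball $B\supset\ol\Omega$. Integrating only over $\Omega\times(B\setminus\Omega)$, we find
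\begin{equation}\label{ext}
\int_{\{|v|>1/2\}}|v|\dd x\le C\E(v).
\end{equation}
Since $a\le a^{p(x,y)}+1$ for $a\ge0$, we also have
\[
\iint_{B\times B}|D_sv|\,|x-y|^{s/2}\dd\mu\le C\E(v)+2\int_{\{v\ne0\}}\int_B|x-y|^{s/2-N}\dd y\dd x .
\]
Hence $\|v\|_{W^{s/2,1}(B)}\le C(\E(v)+|\{v\neq0\}|)$. Proposition \ref{DPV} gives the first inequality and the compactness. The second inequality follows from the first, applied to $(|v|-\frac12)_+$, and from \eqref{ext}.
\end{proof}

In the rest of this section the exponents are continuous. For $x\in\ol\Omega$, $t>0$ and a measurable set $A$, define
\[
\I(x,t,A):=2\int_{\R^N\setminus A}\Big(\frac t{|x-y|^s}\Big)^{p(x,y)}\frac{\dd y}{|x-y|^N}.
\]
We also put
\[
\beta(x):=q(x)-\frac{N(q(x)-p(x))}{sp(x)},\qquad\Sigma:=\{x\in\ol\Omega:\widehat p(x)\le q(x)\},\qquad\gamma:=\min\Big\{q^-,\inf_\Sigma\beta\Big\},
\]
where $\inf\emptyset:=\infty$. The number $\beta(x)$ has the sign of $p_s^*(x)-q(x)$, and
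\begin{equation}\label{gap}
\beta(x)\le0\quad\Longrightarrow\quad q(x)-p(x)>s/N .
\end{equation}
As $\widehat p$ is lower semicontinuous, $\Sigma$ is compact. Therefore $\gamma>0$ if and only if $q<p^\#$ on $\ol\Omega$.

\begin{lemma}\label{blow}
Let $x_j\to x_0$ in $\ol\Omega$, $t_j\to\infty$, and $A_j\subset\Omega$ with $|A_j|\to0$. If $\I(x_j,t_j,A_j)\le Ct_j^{q(x_j)}$, then $x_0\in\Sigma$ and
\[
\int_{A_j}t_j^{q(y)}\dd y\ge t_j^{\beta(x_0)-o(1)}.
\]
\end{lemma}

\begin{proof}
If $\widehat p(x_0)>q(x_0)$, there are $\eta>0$ and a ball $B$ such that $p(x_j,y)\ge q(x_j)+\eta$ for $y\in B$ and large $j$. Then $\I(x_j,t_j,A_j)\ge c|B\setminus A_j|\,t_j^{q(x_j)+\eta}$, which is impossible. So $x_0\in\Sigma$, and in particular $q_0:=q(x_0)\ge p_0:=p(x_0)$.

Let $a>(q_0-p_0)/(sp_0)$, $r_j:=t_j^{-a}$ and $B_j:=B_{r_j}(x_j)$. On $B_j$ the integrand of $\I$ is at least $r_j^{-N}t_j^{(1+sa)p_0-o(1)}$, and $(1+sa)p_0>q_0$. Hence $|B_j\setminus A_j|/|B_j|\to0$, and
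\[
\int_{A_j\cap B_j}t_j^{q(y)}\dd y\ge t_j^{q_0-aN-o(1)}.
\]
It remains to let $a$ decrease to $(q_0-p_0)/(sp_0)$.
\end{proof}

\begin{proposition}\label{level}
Assume that $\gamma>0$. Let $\tau>1/\gamma$, $\tau_0:=1/(q^++N/s)$ and $M>0$. There is $C$ such that, for all $x\in\Omega$, $t>0$ and $A\subset\Omega$ with $\I(x,t,A)\le M(t+t^{q(x)})$,
\[
t\le C\max\{m^{\tau_0},m^\tau\},\qquad\text{where}\quad m:=\int_At^{q(y)}\dd y .
\]
\end{proposition}

\begin{proof}
We first claim that $t\le C(1+m)^\tau$. Otherwise there are such $x_j,t_j,A_j$ with $t_j>j(1+m_j)^\tau$, and we may assume that $x_j\to x_0$. Then $m_j\le t_j^{1/\tau}$ and $|A_j|\le t_j^{1/\tau-q^-}\to0$. Lemma \ref{blow} gives $x_0\in\Sigma$ and $\beta(x_0)\le1/\tau<\gamma$, a contradiction.

This settles the case $m\ge1$. If $m<1$, the claim gives $t\le C$, and so $\I(x,t,A)\le C$. For $\Lambda\ge1$ and $r:=(t/\Lambda)^{1/s}$ we have $\I(x,t,A)\ge2\Lambda r^{-N}|B_r(x)\setminus A|$. Fixing $\Lambda$ large, we obtain $|A|\ge\frac12|B_r(x)|=ct^{N/s}$. Thus $m\ge ct^{q^++N/s}$.
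\end{proof}

\section{A-priori bounds and unbounded solutions}

\begin{definition}\label{def}
Let $f$ satisfy \eqref{F}. A function $u\in X_q$ is a \emph{weak solution} of \eqref{P} if
\begin{equation}\label{weak}
\iint|D_su|^{p(x,y)-2}D_su\,D_sv\dd\mu=\int_\Omega f(x,u)v\dd x\quad\text{for all }v\in X_q .
\end{equation}
\end{definition}

For continuous exponents with $q<p^\#$, both $X_q$ and $X$ coincide with the space $W_0^{s,p(\cdot,\cdot)}(\Omega)$ of \cite{HK}; see Corollary \ref{cor}. So Definition \ref{def} extends the definition used there. Note also that $-u$ solves the problem with nonlinearity $-f(x,-t)$. It is therefore enough to bound solutions from above.

We can now state the main theorem.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded open set and let $p,q$ be continuous.
\begin{enumerate}
\item[(i)] Assume that $q<p^\#$ on $\ol\Omega$. Let $\tau>1/\gamma$, $\tau_0=1/(q^++N/s)$ and $K>0$. If $f$ satisfies \eqref{F}, then every weak solution of \eqref{P} is bounded and
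\begin{equation}\label{modest}
\|u\|_{L^\infty(\Omega)}\le C\max\{\rho(u)^{\tau_0},\rho(u)^\tau\},
\end{equation}
where $C$ depends only on $N,s,p,q,\Omega,K,\tau$. In particular, \eqref{est} holds with $\tau_1=q^-\tau_0$ and $\tau_2=q^+\tau$.
\item[(ii)] Assume that $q>p^\#$ at some point of $\ol\Omega$ at which $\widehat p$ is continuous. Then for every $K>0$ there is $f$ satisfying \eqref{F} such that \eqref{P} has an unbounded weak solution.
\end{enumerate}
\end{theorem}

If $p$ is uniformly continuous, then $\widehat p$ is continuous everywhere.

\begin{remark}\label{rem}
Suppose that $p$ is continuous and that the supremum in \eqref{LH} is finite for some $\e$. If $|x'-x|<\e/4$, then $p(x')\ge\inf_{B_\e(x,y)}p$ for $y$ near $x$, and this infimum tends to $p(x)$ as $y\to x$. Exchanging $x$ and $x'$, we see that $p(x,x)$ is constant. So even for $q<p_s^*$, Theorem \ref{main} applies to smooth exponents that \cite[Theorem 4.2]{HK} does not cover.
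\end{remark}

The proof rests on two lemmas, both valid for measurable exponents. The first replaces the De Giorgi iteration.

\begin{lemma}\label{key}
Let $f$ satisfy \eqref{F} and let $u$ be a weak solution. Let $0<\e<1$ and $k\ge0$ with $|\{u>k\}|>0$. Then there is $x\in\Omega$ such that $t:=u(x)>k$ and
\[
\I\big(x,t,\{u>\e t\}\big)\le(1-\e)^{-p^+}K\big(t+t^{q(x)}\big).
\]
\end{lemma}

\begin{proof}
Take $v=(u-k)_+$ in \eqref{weak}. The integrand on the left is nonnegative and symmetric. We keep only the set
\[
S:=\{(x,y):u(x)>k,\ u(y)\le\e u(x)\}
\]
and its mirror image, which is disjoint from $S$. On $S$ we have $v(y)\le(\e u(x)-k)_+\le\e v(x)$. Hence
\[
u(x)-u(y)\ge(1-\e)u(x),\qquad v(x)-v(y)\ge(1-\e)v(x)\qquad\text{on }S.
\]
It follows that
\[
(1-\e)^{p^+}\int_{\{u>k\}}\frac{v(x)}{u(x)}\,\I\big(x,u(x),\{u>\e u(x)\}\big)\dd x\le K\int_{\{u>k\}}\frac{v}{u}\big(u+u^{q(x)}\big)\dd x<\infty .
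\]
Since $v/u>0$ on $\{u>k\}$, the asserted inequality holds on a subset of positive measure.
\end{proof}

The second lemma produces large solutions from test functions.

\begin{lemma}\label{constr}
Let $0<K'<K$, $C_1>0$ and $T_j\to\infty$. Let $v_j\in X$ be bounded nonnegative functions such that
\begin{equation}\label{hyp}
m_j:=\int_{\{v_j\ge T_j\}}\frac{v_j^{q(x)}}{q(x)}\dd x>0,\qquad\Phi(v_j)\le K'm_j,\qquad\rho(v_j)\le C_1m_j .
\end{equation}
Then there is a Carath\'eodory function $f$ with $|f(x,t)|\le K|t|^{q(x)-1}$ for which the following hold.
\begin{enumerate}
\item[(a)] If $m_j\to0$, then \eqref{P} has an unbounded weak solution.
\item[(b)] Problem \eqref{P} has bounded weak solutions $u_k$ with $\|u_k\|_\infty\to\infty$ such that $\rho(u_k)=O(\|u_k\|_\infty^b)$ for every $b>0$ for which $m_j=O(T_j^b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1. The nonlinearity.} Choose $0<\eta<\min\{K,\frac14\}$ such that
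\[
K'+C_1\eta<K'':=K\big((1-\eta)^{q^+}-2\eta\big).
\]
Passing to a subsequence, we may assume that $T_1\ge1$ and $\eta T_{j+1}>\|v_j\|_\infty\ge T_j$. If $m_j\to0$, we may also assume that $\sum m_j<\infty$. Let $\chi:\R\to[0,1]$ be continuous, with support in $[\eta,1]$ and $\chi=1$ on $[2\eta,1-\eta]$. Put $E_j:=\{v_j\ge T_j\}$ and
\[
g_j(x,t):=K\chi\big(t/v_j(x)\big)|t|^{q(x)-1}\ \text{ for }x\in E_j,\qquad g_j(x,t):=0\ \text{ for }x\notin E_j .
\]
The function $g_j(x,\cdot)$ vanishes outside $[\eta T_j,\|v_j\|_\infty]$. These intervals are disjoint and tend to infinity. Hence
\[
f(x,t):=\sum_jg_j(x,t)-\eta|t|^{q(x)-2}t
\]
is a Carath\'eodory function with $|f(x,t)|\le K|t|^{q(x)-1}$. The primitives $G_j(x,t):=\int_0^tg_j(x,\xi)\dd\xi$ are nondecreasing in $t$, and for $x\in E_j$,
\begin{equation}\label{G}
0\le G_j(x,t)\le K\frac{v_j(x)^{q(x)}}{q(x)},\qquad G_j(x,v_j(x))\ge K''\frac{v_j(x)^{q(x)}}{q(x)}.
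\end{equation}

\textbf{Step 2. Minimization.} Let $k\in\mathbb N$; if $\sum m_j<\infty$, we also allow $k=\infty$. On $X_q$ define
\[
J_k(u):=\Phi(u)+\eta\int_\Omega\frac{|u|^{q(x)}}{q(x)}\dd x-\sum_{j\le k}\int_\Omega G_j(x,u)\dd x .
\]
By \eqref{G}, $\sum_{j\le k}G_j(x,u)$ has an integrable majorant independent of $u$. So $\E+\rho$ is bounded along a minimizing sequence, and by Lemma \ref{basic} a subsequence converges a.e. Fatou's lemma and dominated convergence give a minimizer $u_k\in X_q$. From $J_k(u_k)\le J_k(0)=0$ we get
\begin{equation}\label{size}
\rho(u_k)\le C\sum_{j\le k}m_j .
\end{equation}
For finite $k$ we replace $u_k$ by $\min\{u_k,\|v_k\|_\infty\}$, which is again a minimizer. Then $g_j(x,u_k)=0$ for $j>k$. In all cases $J_k$ is G\^ateaux differentiable on $X_q$, because $\sum_jg_j\le K|t|^{q(x)-1}$. Hence $u_k$ is a weak solution of \eqref{P}, with the same $f$ for every $k$.

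\textbf{Step 3. The minimizers are large.} Suppose that $u_k\le\eta T_j$ a.e. for some integer $j\le k$. Then $G_j(x,u_k)=0$. By \eqref{max}, \eqref{hyp}, \eqref{G} and the monotonicity of the $G_i$,
\[
J_k(\max\{u_k,v_j\})\le J_k(u_k)+(K'+C_1\eta-K'')m_j<J_k(u_k),
\]
which is impossible. So $\|u_k\|_\infty>\eta T_j$ for all integers $j\le k$. Taking $k=\infty$ gives (a). Assertion (b) follows from \eqref{size}, since $T_{j+1}\ge4T_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $k\ge0$ with $|\{u>k\}|>0$. Lemma \ref{key} with $\e=\frac12$ gives $x\in\Omega$, $t>k$ and $A=\{u>t/2\}$ to which Proposition \ref{level} applies with $M=2^{p^+}K$. Since $\int_At^{q(y)}\dd y\le2^{q^+}\rho(u)$, we obtain
\[
k<t\le C\max\{\rho(u)^{\tau_0},\rho(u)^\tau\}.
\]
This proves \eqref{modest}, and \eqref{est} follows from \eqref{mod}.

(ii) There is a ball $U\subset\Omega$ on which $\beta<0$ and such that $\sup_U\widehat p<\inf_Uq$. Let $z$ be its center, $p_0:=p(z)$ and $q_0:=q(z)$. As $\beta(z)<0$, we can choose $a$ with
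\[
\frac{q_0}N<a<\frac{q_0-p_0}{sp_0}.
\]
For large $t$ let $r:=t^{-a}$, $T:=\sqrt t$ and
\begin{equation}\label{tent}
v(x):=t\min\big\{1,(2-|x-z|/r)_+\big\}.
\end{equation}
Since $(1+sa)p_0<q_0$, there are $\delta,\eta>0$ such that $(1+sa)p\le q_0-\eta$ on $B_{2\delta}(z)\times B_{2\delta}(z)$ and $\widehat p\le q_0-\eta$ on $U$. We use \eqref{bump} with $\ell=r$ when $|x-y|\le\delta$, and $|D_sv|\le t|x-y|^{-s}$ otherwise. This gives $\Phi(v)\le Cr^Nt^{q_0-\eta}$. On the other hand, as $t\to\infty$,
\[
m:=\int_{\{v\ge T\}}\frac{v^{q(x)}}{q(x)}\dd x=r^Nt^{q_0+o(1)}\to0,\qquad\int_{\{0<v<T\}}v^{q(x)}\dd x\le r^Nt^{q_0/2+o(1)}.
\]
Thus $\Phi(v)=o(m)$ and $\rho(v)\le Cm$. Lemma \ref{constr}(a) applies for every $K>0$.
\end{proof}

\section{The borderline case}

We first consider log-H\"older continuous exponents. That is, we assume that
\begin{equation}\label{log}
|p(x,y)-p(x',y)|\le\omega(|x-x'|),\qquad|q(x)-q(x')|\le\omega(|x-x'|)
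\end{equation}
on $\R^N\times\R^N$ and on $\ol\Omega$, respectively, where $\omega$ is nondecreasing and
\[
L:=\limsup_{r\to0}\omega(r)\log(1/r)<\infty .
\]
For H\"older continuous exponents one can take $L=0$. For $x\in\ol\Omega$ and $t\ge e$ let
\[
H(x,t):=2\int_{\{|x-y|\ge1/\log t\}}\frac{t^{p(x,y)}}{|x-y|^{N+sp(x,y)}}\dd y,
\]
and define
\[
K^*:=\lim_{\eta\downarrow0}\ \inf\Big\{\frac{H(x,t)}{t^{q(x)}}:\ x\in\ol\Omega,\ t\ge e,\ t^{\beta(x)}\le\eta\Big\}\in[0,\infty].
\]
If $q\le p_s^*$, then the set is empty for $\eta<1$, and $K^*=\infty$.

\begin{theorem}\label{border}
Let $\Omega$ be a bounded Lipschitz domain and assume \eqref{log}.
\begin{enumerate}
\item[(i)] If $f$ satisfies \eqref{F} with $K<K^*$, then every weak solution of \eqref{P} is bounded.
\item[(ii)] If $K>e^{4Nq^+L}K^*$, then there is $f$ satisfying \eqref{F} such that \eqref{P} has an unbounded weak solution. In particular, $K^*$ is the exact threshold when $L=0$.
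\item[(iii)] An estimate \eqref{est}, with $C,\tau_1,\tau_2$ allowed to depend on $f$, holds for every $K$ and every $f$ satisfying \eqref{F} if and only if $q<p^\#$ on $\ol\Omega$. If $0<\gamma<q^-$, then for some such $f$ the estimate \eqref{modest} fails for all $\tau<1/\gamma$.
\end{enumerate}
\end{theorem}

We make no claim about $K=K^*$, about the optimality of $\tau_0$, or about that of $1/\gamma$ when $\gamma=q^-$.

\begin{example}\label{ex}
Let $N=3$, $s=\frac12$, $p(x,y)=2+3\min\{1,|x-y|\}$, and let $q$ be constant. Then $p_s^*=3$ and $p^\#=5$. The exponent $p$ satisfies the assumptions of \cite[Theorem 4.2]{HK}, which gives \eqref{est} for $q<3$. By Theorem \ref{main}, \eqref{est} holds for all $q<5$, while for $q>5$ unbounded solutions occur with arbitrarily small $K$. For $q=5$,
\[
K^*=2\int_{\{|h|\ge1\}}|h|^{-11/2}\dd h=\frac{16\pi}5 .
\]
So all solutions are bounded if $K<16\pi/5$, and this fails if $K>16\pi/5$. It fails although $X\hookrightarrow L^5(\Omega)$, as one sees by integrating over the points $y$ far from $\Omega$.
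\end{example}

Without any regularity of the exponents we have the following characterization.

\begin{theorem}\label{general}
Let $\Omega$ be a bounded open set and let $p,q$ be measurable. The following are equivalent.
\begin{enumerate}
\item[(B)] For every $K$ and every $f$ satisfying \eqref{F}, all weak solutions of \eqref{P} are bounded.
\item[(S)] For every $\e>0$ there is $\delta>0$ such that
\[
\int_{\{|v|>1\}}|v|^{q(x)}\dd x\le\e\,\E(v)\quad\text{for all }v\in X\text{ with }\E(v)\le\delta .
\]
\end{enumerate}
These conditions imply the continuous embedding $X\hookrightarrow L^{q(\cdot)}(\Omega)$. They are equivalent to it if $p^+<q^-$.
\end{theorem}

By Example \ref{ex}, the last assertion may fail if $p^+=q^-$.

The next lemma provides the test functions for Theorem \ref{border}. For $z\in\ol\Omega$ with $q(z)\ge p(z)+d$, where $d>0$, and for $t>1$, we use the scales
\begin{equation}\label{scales}
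r:=t^{-\frac{q(z)-p(z)}{sp(z)}},\qquad\lambda:=\frac t{r^s}.
\end{equation}
They satisfy
\begin{equation}\label{rel}
\lambda^{p(z)}=t^{q(z)},\qquad r^Nt^{q(z)}=t^{\beta(z)},\qquad\log t\le\log\lambda\le\frac{sq^+}d\log\frac1r .
\end{equation}

\begin{lemma}\label{test}
Let $\Omega,p,q$ be as in Theorem \ref{border}. Let $d,K_0>0$, $z_j\in\ol\Omega$ and $t_j\to\infty$ satisfy
\[
q(z_j)\ge p(z_j)+d,\qquad H(z_j,t_j)\le K_0t_j^{q(z_j)}.
\]
If $K'>e^{4sq^+L/d}K_0$, then for large $j$ there are $v_j\in X$ with $0\le v_j\le t_j$ which satisfy \eqref{hyp} with $T_j=t_j$ and some $C_1$, and for which $m_j\le Ct_j^{\beta(z_j)}$.
\end{lemma}

\begin{proof}
We drop the index $j$ and use \eqref{scales}. Fix $\Gamma>e^{2sq^+L/d}$ with $\Gamma^2K_0<K'$. By \eqref{rel}, for large $j$,
\begin{equation}\label{Gamma}
\lambda^{\omega(2\sqrt r)}\le\Gamma .
\end{equation}
Let $R>1$ be a constant to be chosen, and $\ell:=Rr$. Since $\Omega$ is Lipschitz, for large $j$ there is a ball $B=B_{(R+1)\ell}(z')\subset\Omega\cap B_{\sqrt r}(z)$. Put
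\[
v(x):=t\min\big\{1,(R+1-|x-z'|/\ell)_+\big\}.
\]
For $x\in B$ we estimate $\int\frac{|D_sv|^{p(x,y)}}{p(x,y)}\frac{\dd y}{|x-y|^N}$ over three regions that cover $\R^N$. All terms $o(1)$ are uniform in $x$ and $y$.

\emph{Region 1: $|x-y|\le\sqrt r$.} Here $\lambda^{p(x,y)}\le\Gamma^2t^{q(z)}$ by \eqref{log} and \eqref{Gamma}. Since $t\ell^{-s}=\lambda R^{-s}$, it follows from \eqref{bump} that the contribution is at most $C\Gamma^2R^{-s}t^{q(z)}$, with $C=C(N,s)$.

\emph{Region 2: $|x-y|>\sqrt r$ and $|z-y|<1/\log t$.} Here $p(x,y)=p(z)+o(1)$ and $|D_sv|\le\lambda(r/|x-y|)^s$. The contribution is at most $C\lambda^{p(z)+o(1)}r^{s/2}$, which is $o(t^{q(z)})$ by \eqref{rel}.

\emph{Region 3: $|z-y|\ge1/\log t$.} Since $\sqrt r\log t\to0$, we have $|x-y|=(1+o(1))|z-y|$. Thus $|D_sv|\le(1+o(1))b$, where $b:=t|z-y|^{-s}\le\lambda$. The set $\{b\le1\}$ contributes $O(1)$. On $\{b>1\}$ we have $b^{p(x,y)}\le\Gamma b^{p(z,y)}$. For fixed $\eta\in(0,1)$, the part where $p(z,y)\le q(z)-\eta$ contributes $O(t^{q(z)-\eta}(\log t)^{sp^+})$. The remaining part contributes at most $(1+o(1))\frac{\Gamma H(z,t)}{2(q(z)-\eta)}$. As $\eta$ is arbitrary, Region 3 contributes at most $\big(\frac{\Gamma K_0}{2q(z)}+o(1)\big)t^{q(z)}$.

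Adding these estimates, we obtain, with $C$ independent of $R$,
\[
\Phi(v)\le\big(\Gamma K_0+C\Gamma^2R^{-s}+o(1)\big)|B|\frac{t^{q(z)}}{q(z)}.
\]
On $B$ we have $\Gamma^{-1}\le t^{q(x)-q(z)}\le\Gamma$. Therefore
\[
m\ge\frac{1-o(1)}{\Gamma(1+1/R)^N}|B|\frac{t^{q(z)}}{q(z)},\qquad m\le\rho(v)\le\Gamma|B|t^{q(z)}=C(R)\,t^{\beta(z)}.
\]
Since $\Gamma^2K_0<K'$, the lemma follows by fixing $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{border}]
\textbf{Step 1. Proof of (i).} Suppose that a weak solution $u$ is not bounded above. Fix $\e\in(0,1)$ with $K_1:=(1-\e)^{-p^+}K<K^*$. By Lemma \ref{key} there are $x_j\in\Omega$ and $t_j\to\infty$ such that, with $A_j:=\{u>\e t_j\}$,
\begin{equation}\label{Ij}
\I(x_j,t_j,A_j)\le(K_1+o(1))t_j^{q(x_j)}.
\end{equation}
Since $u\in L^{q(\cdot)}(\Omega)$,
\[
t_j|A_j|\le M_j:=\int_{A_j}t_j^{q(y)}\dd y\le\e^{-q^+}\int_{A_j}u^{q(y)}\dd y\to0 .
\]
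We may assume that $x_j\to x_0$. Lemma \ref{blow} gives $x_0\in\Sigma$ and $\beta(x_0)\le0$. By \eqref{gap}, $q(x_j)\ge p(x_j)+s/N$ for large $j$.

Let $r_j,\lambda_j$ be given by \eqref{scales} with $z=x_j$ and $t=t_j$. By \eqref{log} and \eqref{rel}, $\lambda_j^{\omega(r_j)}\le C$. For $\theta\in(0,1)$ and $B_j:=B_{\theta r_j}(x_j)$ it follows that
\[
\I(x_j,t_j,A_j)\ge c\,\theta^{-s}t_j^{q(x_j)}\frac{|B_j\setminus A_j|}{|B_j|},
\]
with $c$ independent of $\theta$ and $j$. For a small fixed $\theta$, \eqref{Ij} thus gives $|A_j\cap B_j|\ge\frac12|B_j|$. Using \eqref{log} for $q$, we get $M_j\ge cr_j^Nt_j^{q(x_j)}=ct_j^{\beta(x_j)}$. Hence $t_j^{\beta(x_j)}\to0$.

Finally, $\sup_{y\in\Omega}p(x_j,y)\le\widehat p(x_0)+o(1)\le q(x_j)+o(1)$, and $|A_j|\le1/t_j$ for large $j$. Therefore
\[
H(x_j,t_j)\le\I(x_j,t_j,A_j)+2|A_j|(\log t_j)^{N+sp^+}t_j^{q(x_j)+o(1)}\le(K_1+o(1))t_j^{q(x_j)}.
\]
This gives $K^*\le K_1$, a contradiction.

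\textbf{Step 2. Proof of (ii).} Choose $K_0>K^*$ and $K'$ with $e^{4Nq^+L}K_0<K'<K$. By the definition of $K^*$, there are $z_j\in\ol\Omega$ and $t_j\ge e$ with $t_j^{\beta(z_j)}\to0$ and $H(z_j,t_j)\le K_0t_j^{q(z_j)}$. Then $t_j\to\infty$, and $\beta(z_j)<0$ for large $j$. By \eqref{gap}, Lemma \ref{test} applies with $d=s/N$, and it gives $m_j\to0$. We conclude by Lemma \ref{constr}(a).

\textbf{Step 3. Proof of (iii).} Sufficiency is Theorem \ref{main}(i). Let $z\in\Sigma$ with $q(z)>p(z)$. Then $p(z,\cdot)\le q(z)$ everywhere, and $p(z,\cdot)\le q(z)-\eta$ near $z$ for some $\eta>0$. Hence $H(z,t)=O(t^{q(z)})$. Lemmas \ref{test} and \ref{constr}(b) give $K$, a function $f$ satisfying \eqref{F}, and weak solutions $u_k$ with
\[
\|u_k\|_\infty\to\infty,\qquad\rho(u_k)=O(\|u_k\|_\infty^b)\quad\text{for every positive }b\ge\beta(z).
\]
If $q(z)\ge p^\#(z)$ at some $z\in\ol\Omega$, this applies with $\beta(z)\le0$. Then every $b>0$ is allowed, which excludes \eqref{est}. If $0<\gamma<q^-$, we choose $z\in\Sigma$ with $\beta(z)=\gamma$. Then $\beta(z)<q(z)$, so $q(z)>p(z)$. The choice $b=\gamma$ excludes \eqref{modest} for $\tau<1/\gamma$, since also $\tau_0<1/\gamma$.
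\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
\textbf{Step 1. (S) implies (B).} Let $u$ be a weak solution and $h:=f(\cdot,u)$. For $k\ge1$ put $A_k:=\{u>k\}$, $w_k:=(u-k)_+$ and $Y(k):=\int_{A_k}u^{q(x)}\dd x$. Testing \eqref{weak} with $w_k$ gives
\begin{equation}\label{cacc}
\E(w_k)\le\int_\Omega|h|w_k\dd x\le2KY(k),
\end{equation}
and $Y(k)\to0$ as $k\to\infty$. On $A_{2k}$ we have $w_k>1$ and $u\le2w_k$. So (S) and \eqref{cacc} show that, for every $\e>0$, $Y(2k)\le\e Y(k)$ for all large $k$. Hence $Y$ decays faster than every power of $k$. The same holds for $-u$. Thus $u$, and with it $h$, belongs to $L^a(\Omega)$ for all $a<\infty$.

Let $n=2N/s$. By \eqref{sob}, \eqref{cacc} and H\"older's inequality,
\[
\|w_k\|_{L^{n'}}\le C\|h\|_{L^n(A_k)}\|w_k\|_{L^{n'}}+C|A_k| .
\]
For large $k$ the first term on the right can be absorbed. Then $Z(k):=\int_\Omega w_k\dd x\le C|A_k|^{1+1/n}$. The function $Z$ is Lipschitz, with $Z'(k)=-|A_k|$ a.e. So $(Z^{1/(n+1)})'\le-c$ for a.e. large $k$ with $Z(k)>0$. Hence $Z$ vanishes at a finite level, and $u$ is bounded above.

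\textbf{Step 2. (B) implies (S).} If (S) fails, there are $\e>0$ and nonnegative $w_j\in X$ with $0<e_j:=\E(w_j)\to0$ and
\[
\int_{\{w_j>1\}}w_j^{q(x)}\dd x>\e e_j,
\]
where the integral may be infinite. By \eqref{sob}, $|\{w_j>1\}|=o(e_j)$. Since $w^{q(x)}\le2^{q^+}((w-1)^{q(x)}+1)$ for $w>1$, we get $\rho((w_j-1)_+)>ce_j$ for large $j$, with $c:=2^{-q^+-1}\e$. By continuity and monotone convergence there is $l_j<\infty$ such that
\[
v_j:=\min\{(w_j-1)_+,l_j\}\quad\text{satisfies}\quad\rho(v_j)=ce_j .
\]
Also $\Phi(v_j)\le e_j$. Choose $T_j\to\infty$ so slowly that $T_j^{q^+}|\{w_j>1\}|=o(e_j)$. Then the numbers in \eqref{hyp} satisfy $\frac{c}{2q^+}e_j\le m_j\le ce_j$ for large $j$. Lemma \ref{constr}(a), with $K$ large, shows that (B) fails.

\textbf{Step 3. The embedding.} By (S), $\rho(v)\le|\Omega|+1$ whenever $[v]$ is small. This is the continuous embedding. Conversely, the embedding and \eqref{mod} give $\rho(v)\le C\E(v)^{q^-/p^+}$ for $\E(v)\le1$. This implies (S) if $p^+<q^-$.
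\end{proof}

\begin{corollary}\label{cor}
Let $p,q$ be continuous.
\begin{enumerate}
\item[(i)] If $q<p^\#$ on $\ol\Omega$, then $X\hookrightarrow L^{q(\cdot)}(\Omega)$. In particular, $X$ coincides, with an equivalent norm, with $W_0^{s,p(\cdot,\cdot)}(\Omega):=X\cap L^{p(\cdot)}(\Omega)$.
\item[(ii)] If $\Omega$ is Lipschitz, $p$ is log-H\"older continuous and $q\le p_s^*$, then $X_q=X$ and \textup{(B)} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (i) follows from Theorems \ref{main}(i) and \ref{general}, and from $p(x)<p^\#(x)$. For (ii), the exponent $q_1:=\min\{p_s^*,q^+\}$ is log-H\"older continuous and has $K^*=\infty$. By Theorems \ref{border}(i) and \ref{general}, (S) holds for $q_1$. Hence it holds for $q\le q_1$.
\end{proof}

No weaker modulus of continuity of $p$ suffices in Corollary \ref{cor}(ii).

\begin{example}
Let $1<p_0<N/s$. Let $\omega$ be a concave modulus of continuity with $\sup\omega<p_0-1$ and $\limsup_{r\to0}\omega(r)\log(1/r)=\infty$. Put $p(x,y):=p_0-\omega(|x-y|)$ and $q:=p_s^*=Np_0/(N-sp_0)$. Take $v$ as in \eqref{tent}, with $z\in\Omega$, $r$ small and $t:=r^{-N/q}$. Then $\int_{\{v>1\}}v^q\dd x\ge|B_1|$ and $tr^{-s}=r^{-N/p_0}$. Using \eqref{bump} separately for $|x-y|<r^2$ and $|x-y|\ge r^2$, we find
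\[
\E(v)\le C\big(r^{1-s}+r^{N\omega(r^2)/p_0}\big).
\]
This tends to $0$ along a sequence $r\to0$. So (S) fails, and hence so does (B).
\end{example}

\section{Application to the multiplicity of solutions}

Consider the problem
\begin{equation}\label{P2}
\begin{cases}
(-\Delta)^s_{p(\cdot)}u+|u|^{p(x)-2}u=f(x,u)&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega.
\end{cases}
\end{equation}
Infinitely many small solutions were obtained in \cite[Theorem 5.1]{HK} under \eqref{LH} and a sign condition on $p^-\int_0^tf(x,\xi)\dd\xi-tf(x,t)$. Theorem \ref{main} removes the first assumption, and a known form of Clark's theorem removes the second.

\begin{theorem}\label{mult}
Let $\Omega$ be a bounded Lipschitz domain and let $p$ be continuous with $sp^+<N$. Let $t_0>0$ and let $f$ be a bounded Carath\'eodory function on $\Omega\times[-t_0,t_0]$, odd in $t$. Assume that $f(x,t)/(|t|^{p^--2}t)\to+\infty$ as $t\to0$, uniformly for a.e. $x$ in some ball $B\subset\Omega$. Then \eqref{P2} has nonzero weak solutions $u_k$ with $\|u_k\|_{L^\infty(\Omega)}\to0$.
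\end{theorem}

\begin{lemma}[{\cite[Theorem 1.1]{LW}; see also \cite{Ka}}]\label{clark}
Let $J$ be an even $C^1$ functional on a Banach space that is bounded below, satisfies the Palais--Smale condition, and has $J(0)=0$. Suppose that for every $k$ there is a $k$-dimensional subspace containing a sphere about $0$ on which $\sup J<0$. Then $J$ has a sequence of nonzero critical points converging to $0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mult}]
Extend $f$ by $f(x,t):=f(x,\pm t_0)$ for $\pm t>t_0$, and let $F(x,t):=\int_0^tf(x,\xi)\dd\xi$. On $X=W_0^{s,p(\cdot,\cdot)}(\Omega)$ put
\[
J(u):=\Phi(u)+\int_\Omega\frac{|u|^{p(x)}}{p(x)}\dd x-\int_\Omega F(x,u)\dd x .
\]
The space $X$ is reflexive, and the sum of the first two terms is of class $C^1$ with derivative of type $(S_+)$; see \cite[Sections 4 and 5, Lemma 5.2]{HK}. Since $f$ is bounded and odd, $J$ is $C^1$, even, coercive and bounded below. The $(S_+)$ property and the compactness in Lemma \ref{basic} give the Palais--Smale condition.

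On a finite-dimensional subspace of $C_c^\infty(B)$ all norms are equivalent. So, for every $\Lambda$, we have $J(u)\le C[u]^{p^-}-\Lambda\|u\|_{L^{p^-}}^{p^-}$ on this subspace when $[u]$ is small enough. Thus $\sup J<0$ on a small sphere, and Lemma \ref{clark} gives nonzero critical points $u_k\to0$ in $X$.

The nonlinearity $f(x,t)-|t|^{p(x)-2}t$ satisfies \eqref{F} with $q(x)=p(x)<p^\#(x)$. By Corollary \ref{cor}(i) and \eqref{modest}, $\|u_k\|_{L^\infty(\Omega)}\to0$. For large $k$, therefore, $u_k$ solves the original problem.
\end{proof}

\end{document}
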